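\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm,mathtools,dsfont,hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{lemma}{Lemma}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kk}[1]{|#1\rangle\!\rangle}
\newcommand{\bb}[1]{\langle\!\langle #1|}
\newcommand{\one}{\mathds{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\DBS}{D_{\mathrm{BS}}}
\newcommand{\Sst}{\Sigma_{\mathrm{st}}}
\newcommand{\lift}[1]{#1^{(\lambda)}}

\begin{document}

\title{A quantum entropy production operator with the standard average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Hermitian log-ratio operator that satisfies exact integral and detailed fluctuation theorems and whose average is the Umegaki relative entropy. It extends the operator of Bai, Buscemi and Scarani, whose average is the larger Belavkin--Staszewski relative entropy. For every finite-dimensional quantum channel and full-rank states, it yields a real entropy production, distributed with non-negative probabilities, whose average is the standard thermodynamic one. The operator is exactly local in time and additive under channel composition, and its statistics go over continuously into the classical ones.

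We then show that the distribution of its local terms is the only one compatible with locality in time, the integral fluctuation theorem and the standard average. The construction needs a continuous spectrum, and joint statistics that are not linear in the channel. Both are unavoidable for non-commuting states. With $N$ initial values the average is too large by an amount of order $N^{-2}$, whose constant we determine. With linear statistics one cannot improve on the Belavkin--Staszewski value.
\end{abstract}

\maketitle

\section{Introduction}

Classical stochastic thermodynamics measures irreversibility one trajectory at a time \cite{Seifert}. A trajectory $\mathbf m$ with probability $P_F(\mathbf m)$ in the forward process and $P_R(\mathbf m)$ in a reverse one is assigned the entropy production
\begin{align}\label{classical}
 s(\mathbf m)=\log\frac{P_F(\mathbf m)}{P_R(\mathbf m)}\,.
\end{align}
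Its average is non-negative, and it obeys the detailed and integral fluctuation theorems
\begin{align}\label{FT}
 \mathbb P_R(-s)=e^{-s}\,\mathbb P_F(s)\,,\qquad \avg{e^{-s}}_F=1\,.
\end{align}
If the reverse process is built with Bayes' rule, $s$ also splits into an initial-time term and a final-time term \cite{BS21,AwBS}. This property is called \textit{locality in time}.

For a quantum channel $\mE$ there is a standard formula for the average. Let $\rho$ be the initial state, $\gamma$ a reference state or prior, and $\tau$ the state from which the reverse process starts. With $\rho'\coloneqq\mE(\rho)$ and $\gamma'\coloneqq\mE(\gamma)$, it reads
\begin{align}\label{standard}
 \Sst=D(\rho\|\gamma)-D(\rho'\|\gamma')+D(\rho'\|\tau)\,,
\end{align}
where $D(\rho\|\gamma)=\Tr[\rho(\log\rho-\log\gamma)]$ is the Umegaki relative entropy. The usual case \cite{Spohn,DeffnerLutz} has $\tau=\rho'$ and a Gibbs state $\gamma=\gamma'$. The difficulty is to find a fluctuating quantity of which \cref{standard} is the mean.

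Two-point measurement schemes supply one when the bath is measured as well \cite{Tasaki,Esposito}, or when each Kraus operator changes $\log\gamma$ by a definite amount \cite{Manzano}. For a single pair of states, the relative modular operator gives a positive distribution with mean $D$ \cite{JOPP,NS}. For general channels, Kwon and Kim recovered the standard average with quasi-probabilities and a complex entropy production \cite{KwonKim}; see also Ref.~\cite{Upadhyaya}.

Bai, Buscemi and Scarani \cite{BBS} kept real values and true probabilities. Given states $Q_F$ and $Q_R$ describing the forward and reverse processes, they introduced
\begin{align}\label{old}
 \sigma[Q_F,Q_R]=\log\big(\sqrt{Q_F}\,Q_R^{-1}\sqrt{Q_F}\big)\,.
\end{align}
This operator satisfies \cref{FT}, but its average is the Belavkin--Staszewski relative entropy $\DBS(Q_F\|Q_R)$. Their construction for channels misses \cref{standard} in general, and it is local in time only up to a global unitary. They asked whether either feature can be repaired, and suggested that some trade-off may be inevitable.

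Here we repair both, and determine the trade-off. In Section~\ref{sec:log} we extend \cref{old} to an operator with the Umegaki average. In Section~\ref{sec:channels} we use it to obtain \cref{FT,standard} together for every channel, and we prove that its distribution is forced. Section~\ref{sec:cases} contains examples.

\section{A log-ratio operator with the Umegaki average}
\label{sec:log}

We begin with two arbitrary states $Q_F$ and $Q_R$ on $\HS$. Throughout, systems are finite dimensional and states have full rank. We write $\kk{X}=\sum_{ij}X_{ij}\ket{i}\ket{j}$, so that $\kk{\sqrt Q}$ is the canonical purification of $Q$.

For $\lambda\in[0,1]$, we lift each state to a positive definite operator on $\HS\otimes\HS$,
\begin{align}\label{lift}
 \lift{Q}\coloneqq\lambda\,Q\otimes\one+(1-\lambda)\,\one\otimes Q^T\,.
\end{align}
We then apply the log-ratio \eqref{old} to the lifts:
\begin{align}\label{new}
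 K_\lambda[Q_F,Q_R]\coloneqq\sigma\big[\lift{Q_F},\lift{Q_R}\big]\,,\quad
 K\coloneqq\int_{[0,1]}^{\oplus}\!K_\lambda\,d\lambda\,.
\end{align}
Thus $K[Q_F,Q_R]$ is a bounded Hermitian operator on $\HS\otimes\HS\otimes L^2[0,1]$. To measure it, one draws $\lambda$ uniformly and measures the matrix $K_\lambda$ on $\kk{\sqrt{Q_F}}$. The outcome $a$ has the distribution $\mu=\mu_{Q_F,Q_R}$ defined by
\begin{align}\label{mu}
 \int f\,d\mu=\int_0^1\bb{\sqrt{Q_F}}f(K_\lambda)\kk{\sqrt{Q_F}}\,d\lambda\,.
\end{align}
The operator of Ref.~\cite{BBS} is the single fibre $\lambda=1$. If $Q_F$ and $Q_R$ commute, every fibre gives the classical statistics of \cref{classical}.

The reverse statistics are obtained by exchanging the two states. Let $\nu_{Q_F,Q_R}$ be the distribution of $-K[Q_R,Q_F]$ in $\kk{\sqrt{Q_R}}$. The detailed fluctuation theorem holds (\cref{app:dft}):
\begin{align}\label{dftK}
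 \nu_{Q_F,Q_R}(da)=e^{-a}\,\mu_{Q_F,Q_R}(da)\,.
\end{align}
Integrating it gives $\avg{e^{-K}}_F=1$. The average, however, is no longer $\DBS$. We find (\cref{app:avg})
\begin{align}\label{avgK}
 \avg{K[Q_F,Q_R]}_F=D(Q_F\|Q_R)\,.
\end{align}

A second identity, proved in the same appendix, is what allows us to treat channels. For all $t>0$,
\begin{align}\label{hockey}
 \avg{(1-t\,e^{-K})_+}_F=\Tr(Q_F-tQ_R)_+\,,
\end{align}
where $X_+$ is the positive part of $X$. The right-hand side is the hockey-stick divergence, which cannot increase under a channel.

The distribution $\mu$ is explicit (\cref{app:law}). Let $s_k$ be the distinct eigenvalues of $\sigma[Q_F,Q_R]$, and $P_k$ the projector onto the kernel of $Q_F-e^{s_k}Q_R$. Then
\begin{align}\label{law}
 \mu(da)=\sum_k\Tr[Q_FP_k]\,\delta_{s_k}(da)+m(a)\,da\,,
\end{align}
with
\begin{align}\label{density}
 m(a)=2e^{2a}\sum_{h_i>0>h_j}\frac{|\bra{i}Q_R\ket{j}|^2}{h_i-h_j}\,.
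\end{align}
Here $h_i$ and $\ket i$ are the eigenvalues and eigenvectors of $Q_F-e^aQ_R$. The eigenvalues of \cref{old} thus survive as sharp lines, and part of the weight moves to a continuum between them. The continuum is absent if and only if $[Q_F,Q_R]=0$. For $u$ different from all $s_k$, the tail of $\mu$ is
\begin{align}\label{tail}
 \mu(a>u)=\Tr\big[Q_F\{Q_F>e^uQ_R\}\big]\,,
\end{align}
where $\{X>Y\}$ projects onto the positive part of $X-Y$.

\Cref{tail} shows that $\mu$ is a known distribution. It is the information spectrum of Ref.~\cite{NH}, studied by Liu, Hirche and Cheng as the layer-cake distribution \cite{LHC}. They proved its change-of-measure formula and computed its mean, which amounts to Frenkel's integral formula \cite{Frenkel,HT}. Related measures appear in Refs.~\cite{Heinavaara,Schmitt,HMT}, and inverses of operators like \eqref{lift} are a standard tool for monotone metrics \cite{LR}. What is new in this section, to our knowledge, is that this distribution is the spectral distribution of a log-ratio operator.

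\section{Entropy production for arbitrary quantum channels}
\label{sec:channels}

Let $\mE$ be any completely positive trace-preserving map. We restrict its output space to the support of $\gamma'$, so that $\rho'$ and $\gamma'$ have full rank, and let $\tau$ be a full-rank state on that space. No condition is placed on the Choi operator of $\mE$.

We define the entropy production operator as
\begin{align}\label{op}
 \hat\sigma\coloneqq K[\rho,\gamma]-K[\rho',\gamma']+K[\rho',\tau]\,,
\end{align}
where each term acts on its own tensor factor. We call the values of the three terms $a$, $b$ and $c$, so that
\begin{align}
 s=a-b+c\,.
\end{align}
The first term refers to the initial time and the other two to the final time. In the usual case $\tau=\rho'$, the third term vanishes.

\subsection{Choice of forward and reverse statistics}

It remains to say how the two times are correlated. We call a probability distribution $P_F$ of $(a,b,c)$ \textit{admissible} if its three marginals are $\mu_{\rho,\gamma}$, $\mu_{\rho',\gamma'}$ and $\mu_{\rho',\tau}$, and if the conditional average satisfies
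\begin{align}\label{mart}
 \avg{e^{-a}\,|\,b,c}_F=e^{-b}\,.
\end{align}
Any such distribution is carried by a state. Let $\omega_a$ be the state left by a measurement of $K[\rho,\gamma]$ with outcome $a$, with $\lambda$ kept in a classical register, and define $\omega'_b$ and $\omega''_c$ likewise. The terms of \cref{op} then have the joint distribution $P_F$ in the state $\int\omega_a\otimes\omega'_b\otimes\omega''_c\,dP_F$.

\textit{Admissible distributions exist for every channel.} Indeed, \cref{hockey} shows that $e^{-b}$ is below $e^{-a}$ in the convex order, and the theorem of Blackwell and Strassen \cite{Blackwell,Strassen} then provides \cref{mart} (\cref{app:exist}). For stochastic matrices, the link between such martingale couplings and fluctuation theorems is discussed in Ref.~\cite{CG}.

To see the meaning of \cref{mart}, write $P_F=\mu_{\rho,\gamma}(da)\,W(db,dc|a)$, and let $\kappa$ be the marginal of $(b,c)$. By \cref{dftK}, the prior is represented by $\nu_{\rho,\gamma}=e^{-a}\mu_{\rho,\gamma}$. \Cref{mart} says that $W$ maps it to $e^{-b}\kappa$, whose $b$-marginal is $\nu_{\rho',\gamma'}$. So a single stochastic map reproduces the action of $\mE$ on both the state and the prior.

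We take as reverse map the Bayesian inverse $\hat W$ of $W$, defined by
\begin{align}\label{bayes}
 \nu_{\rho,\gamma}(da)\,W(db,dc|a)=e^{-b}\kappa(db,dc)\,\hat W(da|b,c)\,.
\end{align}
The reverse process starts from $e^{-c}\kappa$. This is a normalized distribution, and it represents $\tau$ because its $c$-marginal is $\nu_{\rho',\tau}$. Hence
\begin{align}\label{PR}
 P_R\coloneqq e^{-c}\kappa(db,dc)\,\hat W(da|b,c)\,.
\end{align}

There can be many admissible distributions, and the identities of the following subsections hold for all of them. To obtain the right classical limit, we select one as follows. Let $\Pi_u=\{\rho>e^u\gamma\}$, $\Pi'_v=\{\rho'>e^v\gamma'\}$ and $\Pi''_w=\{\rho'>e^w\tau\}$. \Cref{tail} suggests the joint tail functions
\begin{align}
 G_0(v,w)&=\operatorname{Re}\Tr[\Pi'_v\Pi''_w\,\rho']\,,\label{G0}\\
 G(u,v,w)&=\operatorname{Re}\Tr\big[\Pi'_v\Pi''_w\,\mE(\sqrt\rho\,\Pi_u\sqrt\rho)\big]\,.\label{G}
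\end{align}
These need not come from probability distributions, so we take the closest ones that do. First, $\kappa$ is the coupling of $\mu_{\rho',\gamma'}$ and $\mu_{\rho',\tau}$ whose tail function is nearest to $G_0$. Then $P_F$ is the admissible distribution with marginal $\kappa$ whose tail function is nearest to $G$. Distances are taken in $L^2$, with a weight $e^{-|x|}$ for each variable $x$.

Both minimizers exist and are unique. The resulting $P_F$ is weakly continuous in $(\rho,\gamma,\tau,\mE)$, as long as the dimensions are fixed and all states keep full rank (\cref{app:exist}). For commuting states it is the two-point measurement distribution (Section~\ref{sec:classical}).

\subsection{Average entropy production and fluctuation theorems}

Applying \cref{avgK} to each term of \cref{op} gives
\begin{align}\label{main}
 \avg{\hat\sigma}_F=D(\rho\|\gamma)-D(\rho'\|\gamma')+D(\rho'\|\tau)=\Sst\,.
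\end{align}
The left-hand side of \cref{bayes} equals $e^{-a}P_F$. Substituting it in \cref{PR} gives
\begin{align}\label{mainFT}
 P_R=e^{-s}\,P_F\,.
\end{align}
A reversed trajectory carries the entropy production $-s$, so both relations in \cref{FT} follow. \Cref{main,mainFT} are our main result: \textit{for every channel, the standard entropy production is the mean of a real log-ratio that obeys the exact fluctuation theorems}. No commutativity or covariance is needed.

For comparison, when the Choi operator has full rank the construction of Ref.~\cite{BBS} has the average
\begin{align}\label{oldavg}
 \DBS(\rho\|\gamma)-\Tr\big[\rho'\log(\gamma'^{-1/2}\tau\gamma'^{-1/2})\big]\,.
\end{align}
For $\tau=\rho'$, this exceeds $\Sst$ whenever $[\rho,\gamma]\neq0$.

By \cref{mainFT}, $s$ vanishes almost surely if and only if $\Sst=0$. By Petz's theorem \cite{Petz}, this happens exactly when $\tau=\rho'$ and the Petz map recovers $\rho$ from $\rho'$. For a unitary channel we may apply this with $\tau=\rho'$ to find $a=b$. For general $\tau$ the average is then $D(\rho'\|\tau)$, the usual dissipated work in units of $k_BT$ when $\rho$ and $\tau$ are thermal.

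\subsection{Locality in time and uniqueness}
\label{sec:unique}

The operator \eqref{op} is local in time as it stands. So are its statistics: the distribution of $a$ depends only on $(\rho,\gamma)$, and that of $(b,c)$ only on $(\rho',\gamma',\tau)$. Without such a requirement, matching \cref{standard} would mean little. For $\tau=\rho'$ one could, for instance, mix the $Q_R$ of Ref.~\cite{BBS} with $Q_F$ until the average \eqref{oldavg} dropped to the desired value.

With locality, the problem becomes rigid. It is enough to look at two-outcome measurements with $\tau=\rho'$. Fix $\rho$ and $\gamma$. For $0<T<\one$, let $T_+=T$, $T_-=\one-T$, $p_j=\Tr[\rho T_j]$ and $g_j=\Tr[\gamma T_j]$. A \textit{local assignment} specifies, for each $T$, a joint probability distribution of a real number $a$ and the outcome $j=\pm$, such that:
\begin{enumerate}
\item[(i)] the distribution $\tilde\mu$ of $a$ does not depend on $T$;
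\item[(ii)] the outcome $j$ has probability $p_j$;
\item[(iii)] $s=a-\log(p_j/g_j)$ satisfies $\avg{e^{-s}}=1$.
\end{enumerate}
Only the integral fluctuation theorem is assumed, and no reverse process is specified. The excess over the standard formula,
\begin{align}
 \Delta\coloneqq\avg{s}-\Sst=\avg{a}-D(\rho\|\gamma)\,,
\end{align}
is the same for all $T$.

Our construction is a local assignment. So is that of Ref.~\cite{BBS}, once the global unitary is undone. There, $a$ takes the value $s_k$ together with the outcome $j$ with probability
\begin{align}\label{oldjoint}
 \Tr\big[F_k\sqrt\rho\,T_j\sqrt\rho\big]\,,
\end{align}
where $F_k$ are the spectral projectors of $\sigma[\rho,\gamma]$. We prove three statements about all local assignments.

First, \textit{the standard average determines the distribution} (\cref{app:unique}):
\begin{align}\label{unique}
 \Delta\geq0\,,\qquad \Delta=0\iff\tilde\mu=\mu_{\rho,\gamma}\,.
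\end{align}
Gour has shown that monotonicity under all binary tests fixes the quantum extension of a classical divergence \cite{Gour}. Our proof uses the same ordering, but derives it from (i)--(iii).

Second, \textit{a finite spectrum is not enough}. Let $[\rho,\gamma]\neq0$, and let $\Delta_N$ be the least excess among local assignments in which $a$ takes at most $N\geq2$ values. Then $\Delta_N>0$ for every $N$, and (\cref{app:finite})
\begin{align}\label{finite}
 \lim_{N\to\infty}N^2\Delta_N=\frac1{12}\left(\int m(a)^{1/3}\,da\right)^{3}>0\,,
\end{align}
with $m$ given by \cref{density} for the pair $(\rho,\gamma)$. Hence no initial-time operator on a finite-dimensional space gives the standard average. This rules out the relative modular operator as well, although it has the right mean.

Third, \textit{linearity in the channel is not compatible with the standard average}. Call an assignment linear if the joint distribution is an affine function of $T$. Every linear assignment satisfies (\cref{app:linear})
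\begin{align}\label{linear}
 \Delta\geq\DBS(\rho\|\gamma)-D(\rho\|\gamma)\,,
\end{align}
with equality if and only if $\tilde\mu$ is the distribution of $\sigma[\rho,\gamma]$ in $\rho$. The proof reduces the claim to Matsumoto's bound on reverse tests \cite{Matsumoto}. Since \cref{oldjoint} is linear, the operator of Ref.~\cite{BBS} is optimal in its class.

Any experiment that first records $a$ and then measures $T$ produces statistics that are affine in $T$. Thus, while each term of \cref{op} can be measured, their correlation is in general inferred and not recorded. Comparable obstructions are known for quantum work \cite{PL,Lostaglio}.

\subsection{Channel composition}

Consider $\mE_2\circ\mE_1$, and write $\rho_1=\mE_1(\rho)$. Let the reverse processes of the two steps start from $\tau_1$ and $\tau_2$, and that of the composite channel from $\tau_2$. The prior of the second step is $\gamma_1=\mE_1(\gamma)$. The term $K[\rho_1,\gamma_1]$ appears in the two steps with opposite signs. Placing equal terms on the same factor, we obtain the operator identity
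\begin{align}
 \hat\sigma_1+\hat\sigma_2-\hat\sigma_{12}=K[\rho_1,\tau_1]\,,
\end{align}
whose average is $D(\rho_1\|\tau_1)$. For $\tau_1=\rho_1$, entropy production is therefore exactly additive. In Ref.~\cite{BBS}, additivity of the averages also requires $[\rho_1,\gamma_1]=0$.

For $\tau_1=\rho_1$ the statistics compose too. Draw $(a_1,a_2,c)$ from the distribution of the second step, and then $a_0$ from that of the first step conditioned on $a_1$. Using \cref{mart} twice gives $\avg{e^{-a_0}|a_2,c}=e^{-a_2}$. So $(a_0,a_2,c)$ is admissible for the composite channel, although it need not be the distribution selected by \cref{G}.

\section{Case studies}
\label{sec:cases}

We now look at cases in which the statistics can be written in closed form.

\subsection{Gibbs channels}

For $\gamma=\gamma'=\rho^{\rm eq}$ and $\tau=\rho'$, \cref{main} gives $D(\rho\|\rho^{\rm eq})-D(\rho'\|\rho^{\rm eq})$ for every Gibbs-preserving channel. Under complete thermalization, $b=c=0$ and $s$ has the distribution \eqref{law}.

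For a qubit, let $\mathbf r\neq\mathbf g$ be the Bloch vectors of $\rho$ and $\gamma$, and let $t_-<t_+$ solve $|\mathbf r-t\mathbf g|=|1-t|$. Between these roots, $\Tr(\rho-t\gamma)_+=(1-t+|\mathbf r-t\mathbf g|)/2$. There are two lines, at $\log t_\pm$, and a continuum between them, given by
\begin{align}
 \mu(\{\log t_\pm\})&=\frac12\left[1-\frac{\mathbf r\cdot(\mathbf r-t_\pm\mathbf g)}{1-t_\pm}\right],\\
 m(a)&=\frac{e^{2a}\,|\mathbf r\times\mathbf g|^2}{2\,|\mathbf r-e^a\mathbf g|^3}\,.
\end{align}
Take $\mathbf r=(1,0,0)/\sqrt5$ and $\mathbf g=(0,0,1)/\sqrt5$. The lines at $-\log2$ and $\log2$ have weights $3/10$ and $3/5$, and the continuum carries the remaining $1/10$. The mean is
\begin{align*}
 \frac1{\sqrt5}\log\frac{1+\sqrt5}{2}=D(\rho\|\gamma)\approx0.215\,.
\end{align*}
The operator \eqref{old} has the same two lines with weights $1/3$ and $2/3$, and the mean $\frac13\log2\approx0.231$.

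Suppose now that the channel is implemented as $\mE(\rho)=\Tr_E[U(\rho\otimes\xi)U^\dagger]$, with $\xi>0$ and $[U,\gamma\otimes\xi]=0$. This covers the collisional models of Ref.~\cite{BBS}. If locality in time is not required, one may then use Section~\ref{sec:log} directly, with $Q_F=\rho\otimes\xi$ and $Q_R=U^\dagger(\tau\otimes\xi)U$. Conservation of $\log(\gamma\otimes\xi)$ gives $D(Q_F\|Q_R)=\Sst$, as in Ref.~\cite{Esposito}. Moreover, $\Tr_EQ_R$ is the image of $\tau$ under the Petz map $\mathcal R$ \cite{tabletop}. So $K[Q_F,Q_R]$ has the standard average together with a quantum reverse channel.

This route is closed for general channels. If $Q_F$ and $Q_R$ have the marginals $\rho$ and $\mathcal R(\rho')$, then $D(Q_F\|Q_R)\geq D(\rho\|\mathcal R(\rho'))$. The latter is known to exceed $D(\rho\|\gamma)-D(\rho'\|\gamma')$ in some cases \cite{LiWinter,FF}.

\subsection{Quantum-classical channels}

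For a measurement channel $\mathcal M$ and $\tau=\mathcal M(\rho)$, the final term $b$ is the classical log-likelihood ratio of the outcome. The average is $D(\rho\|\gamma)-D(\mathcal M(\rho)\|\mathcal M(\gamma))$. This is the excess of observational entropy over von Neumann entropy, in the version based on the difference of Umegaki relative entropies \cite{OE}.

For the measurement $\{\Pi_u,\one-\Pi_u\}$, with $u$ strictly between two lines of $\mu_{\rho,\gamma}$, there is only one admissible distribution. Put $t=e^u$, and let $\chi_+$ be the indicator of the first outcome. \Cref{mart,hockey} give
\begin{align*}
 \avg{(1-te^{-a})\chi_+}_F=\Tr[\Pi_u(\rho-t\gamma)]=\avg{(1-te^{-a})_+}_F.
\end{align*}
So the first outcome occurs exactly when $a>u$, and \cref{law} gives the whole distribution of $s$.

\subsection{Classical case and two-point measurement scheme}
\label{sec:classical}

Let $\rho$ and $\gamma$ be diagonal in a basis $\{\ket i\}$, with eigenvalues $p_i$ and $\pi_i$. Let $\rho'$, $\gamma'$ and $\tau$ be diagonal in a basis $\{\ket j\}$, with eigenvalues $p'_j$, $\pi'_j$ and $q_j$. Put $\varphi(j|i)=\bra j\mE(\ket i\!\bra i)\ket j$ and
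\begin{align*}
 a_i=\log\frac{p_i}{\pi_i}\,,\quad b_j=\log\frac{p'_j}{\pi'_j}\,,\quad c_j=\log\frac{p'_j}{q_j}\,.
\end{align*}
Under the probabilities $p_i\varphi(j|i)$, the triple $(a_i,b_j,c_j)$ has the tail function $G$, and the pair $(b_j,c_j)$ has the tail function $G_0$. The distribution is admissible, because $\sum_i\pi_i\varphi(j|i)/p'_j=e^{-b_j}$. Both minimizations therefore select it, at distance zero, and
\begin{align}
 s=\log\frac{p_i\,\pi'_j}{\pi_i\,q_j}\,.
\end{align}
This is the classical retrodictive entropy production \cite{BS21}. For a unitary followed by an energy measurement, with $\gamma$ uniform and $\rho$ and $\tau$ thermal, it becomes Tasaki's $\beta(E'_j-E_i-\Delta F)$ \cite{Tasaki}.

\section{Conclusion}

We have shown that real values, non-negative probabilities, exact fluctuation theorems, locality in time and the standard average can hold together for every quantum channel. This answers the two questions of Ref.~\cite{BBS} in the affirmative, provided that the operator may have a continuous spectrum. For a finite spectrum and non-commuting states, \cref{finite} shows that the requirements are incompatible.

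The two operators solve two different problems. Among local assignments that are linear in the channel, the Belavkin--Staszewski operator has the least average. Among all local assignments, $K$ does, and that least average is the thermodynamic one.

Some limitations remain. Our general reverse process is the Bayesian inverse of a stochastic map on spectral values, and not the Petz map. The uniqueness result fixes the one-time distributions, while our rule for correlating them is a convention and in general has no closed form. Finally, the averages add for independent systems, but the distributions do not in general convolve, since the associated R\'enyi divergences are not additive \cite{HT}. It would be interesting to find a physical principle that singles out the two-time correlations, for instance for continuous-time dynamics.

\begin{thebibliography}{99}
\bibitem{Seifert} U. Seifert, Rep. Prog. Phys. \textbf{75}, 126001 (2012).
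\bibitem{BS21} F. Buscemi and V. Scarani, Phys. Rev. E \textbf{103}, 052111 (2021).
\bibitem{AwBS} C. C. Aw, F. Buscemi, and V. Scarani, AVS Quantum Sci. \textbf{3}, 045601 (2021).
\bibitem{Spohn} H. Spohn, J. Math. Phys. \textbf{19}, 1227 (1978).
\bibitem{DeffnerLutz} S. Deffner and E. Lutz, Phys. Rev. Lett. \textbf{107}, 140404 (2011).
\bibitem{Tasaki} H. Tasaki, arXiv:cond-mat/0009244.
\bibitem{Esposito} M. Esposito, K. Lindenberg, and C. Van den Broeck, New J. Phys. \textbf{12}, 013013 (2010).
\bibitem{Manzano} G. Manzano, J. M. Horowitz, and J. M. R. Parrondo, Phys. Rev. E \textbf{92}, 032129 (2015).
\bibitem{JOPP} V. Jak\v{s}i\'c, Y. Ogata, Y. Pautrat, and C.-A. Pillet, arXiv:1106.3786.
\bibitem{NS} M. Nussbaum and A. Szko{\l}a, Ann. Stat. \textbf{37}, 1040 (2009).
\bibitem{KwonKim} H. Kwon and M. S. Kim, Phys. Rev. X \textbf{9}, 031029 (2019).
\bibitem{Upadhyaya} T. Upadhyaya, W. F. Braasch, G. T. Landi, and N. Yunger Halpern, PRX Quantum \textbf{5}, 030355 (2024).
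\bibitem{BBS} G. Bai, F. Buscemi, and V. Scarani, \textit{A quantum entropy production operator}, J. Phys. A \textbf{59}, 295301 (2026), arXiv:2412.12489.
\bibitem{NH} H. Nagaoka and M. Hayashi, IEEE Trans. Inf. Theory \textbf{53}, 534 (2007).
\bibitem{LHC} P.-C. Liu, C. Hirche, and H.-C. Cheng, \textit{Layer cake representations for quantum divergences}, arXiv:2507.07065.
\bibitem{Frenkel} P. E. Frenkel, Quantum \textbf{7}, 1102 (2023).
\bibitem{HT} C. Hirche and M. Tomamichel, Commun. Math. Phys. \textbf{405}, 208 (2024).
\bibitem{Heinavaara} O. Hein\"avaara, \textit{Tracial joint spectral measures}, arXiv:2310.03227.
\bibitem{Schmitt} L. Schmitt, \textit{Relative entropy representations via tracial joint spectral measures}, arXiv:2609.12547.
\bibitem{HMT} F. Hiai, M. Mosonyi, and M. Tomamichel, \textit{Hockey stick $f$-divergences}, arXiv:2607.08760.
\bibitem{LR} A. Lesniewski and M. B. Ruskai, J. Math. Phys. \textbf{40}, 5702 (1999).
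\bibitem{Blackwell} D. Blackwell, Ann. Math. Stat. \textbf{24}, 265 (1953).
\bibitem{Strassen} V. Strassen, Ann. Math. Stat. \textbf{36}, 423 (1965).
\bibitem{CG} D. Cugini and G. Guarnieri, \textit{State convertibility and fluctuation theorems from a dynamical reference: majorization meets martingales}, arXiv:2608.19391.
\bibitem{Petz} D. Petz, Q. J. Math. \textbf{39}, 97 (1988).
\bibitem{Gour} G. Gour, \textit{A single physical principle determines quantum relative entropy}, arXiv:2607.01712.
\bibitem{Matsumoto} K. Matsumoto, \textit{A new quantum version of $f$-divergence}, arXiv:1311.4722.
\bibitem{PL} M. Perarnau-Llobet, E. B\"aumer, K. V. Hovhannisyan, M. Huber, and A. Ac\'in, Phys. Rev. Lett. \textbf{118}, 070601 (2017).
\bibitem{Lostaglio} M. Lostaglio, Phys. Rev. Lett. \textbf{120}, 040602 (2018).
\bibitem{tabletop} C. C. Aw, L. H. Zaw, M. Balanz\'o-Juand\'o, and V. Scarani, arXiv:2308.13909.
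\bibitem{LiWinter} K. Li and A. Winter, Found. Phys. \textbf{48}, 910 (2018).
\bibitem{FF} H. Fawzi and O. Fawzi, J. Phys. A \textbf{51}, 154003 (2018).
\bibitem{OE} G. Bai, D. \v{S}afr\'anek, J. Schindler, F. Buscemi, and V. Scarani, arXiv:2308.08763.
\bibitem{JP} B. Jourdain and G. Pammer, \textit{An extension of martingale transport and stability in robust finance}, arXiv:2304.09551.
\bibitem{PW} G. Pag\`es and B. Wilbertz, SIAM J. Numer. Anal. \textbf{50}, 747 (2012); \textit{Sharp rate for the dual quantization problem}, in S\'eminaire de Probabilit\'es XLIX (Springer, 2018).
\end{thebibliography}

\onecolumngrid
\appendix
\crefalias{section}{appendix}

\section{Proof of the detailed fluctuation theorem}
\label{app:dft}

In the appendices, $(\rho,\gamma)$ stands for any pair of full-rank states. We abbreviate $\mu=\mu_{\rho,\gamma}$, $\rho_\lambda=\lift\rho$, $\gamma_\lambda=\lift\gamma$ and $E(t)=\Tr(\rho-t\gamma)_+$.

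The lift acts as $\rho_\lambda\kk X=\kk{\lambda\rho X+(1-\lambda)X\rho}$. On the invariant subspace of functions of $\rho$, this is multiplication by $\rho$. Hence
\begin{align}\label{powers}
 \rho_\lambda^x\,\kk{\rho^y}=\kk{\rho^{x+y}}\qquad(x,y\in\mathbb R)\,,
\end{align}
and likewise for $\gamma$. Put $Z=\gamma_\lambda^{1/2}\rho_\lambda^{-1/2}$. Then
\begin{align}
 Z\kk{\sqrt\rho}=\gamma_\lambda^{1/2}\kk{\one}=\kk{\sqrt\gamma}\,,\qquad
 Z^\dagger Z=e^{-K_\lambda[\rho,\gamma]}\,,\qquad ZZ^\dagger=e^{K_\lambda[\gamma,\rho]}\,.
\end{align}
For any function $h$ we have $Z^\dagger h(ZZ^\dagger)Z=Z^\dagger Z\,h(Z^\dagger Z)$. Taking $h(x)=f(-\log x)$ gives
\begin{align}
 \bb{\sqrt\gamma}f(-K_\lambda[\gamma,\rho])\kk{\sqrt\gamma}
 =\bb{\sqrt\rho}e^{-K_\lambda[\rho,\gamma]}f(K_\lambda[\rho,\gamma])\kk{\sqrt\rho}\,.
\end{align}
Integration over $\lambda$ proves \cref{dftK}.

Let $s_-$ and $s_+$ be the least and greatest eigenvalues of $\sigma[\rho,\gamma]$, so that $e^{s_-}\gamma\leq\rho\leq e^{s_+}\gamma$. The lift is linear and preserves order. So every $K_\lambda$ has its spectrum in $[s_-,s_+]$, and $\mu$ is supported there.

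\section{Proof of \cref{avgK,hockey}}
\label{app:avg}

Write $y=e^{-a}$, with averages taken over $\mu$. For $r\geq0$, let $\omega=\gamma+r\rho$ have eigenvalues $w_i$ and eigenvectors $\ket i$. By linearity of the lift,
\begin{align}
 (e^{-K_\lambda}+r)^{-1}=\rho_\lambda^{1/2}\big(\lift\omega\big)^{-1}\rho_\lambda^{1/2}\,.
\end{align}
Using \cref{powers}, we get
\begin{align}
 \avg{\frac1{y+r}}=\int_0^1\!d\lambda\sum_{ij}\frac{|\bra i\rho\ket j|^2}{\lambda w_i+(1-\lambda)w_j}
 =\sum_{ij}|\bra i\rho\ket j|^2\,\frac{\log w_i-\log w_j}{w_i-w_j}
 =\frac{d}{dr}\Tr[\rho\log(\gamma+r\rho)]\,.
\end{align}
The quotient is read as $1/w_i$ when $w_i=w_j$, and the last step is the usual formula for the derivative of a matrix function. So $\avg{\log(y+r)}$ and $\Tr[\rho\log(\gamma+r\rho)]$ differ by a constant. Subtracting $\log r$ from both and letting $r\to\infty$ fixes it:
\begin{align}\label{logr}
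 \avg{\log(y+r)}=\Tr[\rho\log(\gamma+r\rho)]-\Tr[\rho\log\rho]\,.
\end{align}
At $r=0$ this is \cref{avgK}.

Now let $\phi(z)=z\log z$, with the principal branch. Since $\frac{d}{dr}\Tr\phi(\gamma+r\rho)=\Tr[\rho\log(\gamma+r\rho)]+1$, integrating \cref{logr} gives
\begin{align}\label{phi}
 \Tr\phi(\gamma+r\rho)=\avg{\phi(y+r)}+C+r\Tr[\rho\log\rho]
\end{align}
with a real constant $C$. For complex $r$, each eigenvalue of $\gamma+r\rho$ has the form $\bra v\gamma\ket v+r\bra v\rho\ket v$. It avoids $(-\infty,0]$ whenever $r$ does, and it lies in the upper half-plane whenever $r$ does. Both sides of \cref{phi} are therefore holomorphic on $\mathbb C\setminus(-\infty,0]$, and they agree there.

The function $\phi$ extends continuously to the closed upper half-plane, with $\operatorname{Im}\phi(x)=-\pi(-x)_+$ for real $x$. Let $r\to-1/t$ from above in \cref{phi} and take imaginary parts. By continuity of the eigenvalues, $\Tr(\rho/t-\gamma)_+=\avg{(1/t-y)_+}$. Multiplying by $t$ gives \cref{hockey}.

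\section{The distribution of $K$}
\label{app:law}

By \cref{hockey}, the second derivative of $E$ in the sense of distributions is the law of $e^a$ under $e^{-a}\mu$. So $tE''$ is the law of $e^a$ under $\mu$.

Let $H(t)=\rho-t\gamma$ and $\Pi(t)=\{\rho>t\gamma\}$. The matrix $H(t)$ is singular exactly at the points $t_k=e^{s_k}$, which we list in increasing order. Away from them $\Pi$ is smooth. In an eigenbasis of $H(t)$, its derivative has the entries $-\bra i\gamma\ket j/(h_i-h_j)$ for $h_i>0>h_j$, their conjugates, and zeros elsewhere. Hence
\begin{align}\label{E2}
 E'(t)=-\Tr[\gamma\,\Pi(t)]\,,\qquad E''(t)=2\sum_{h_i>0>h_j}\frac{|\bra i\gamma\ket j|^2}{h_i-h_j}\,.
\end{align}
In the variable $a=\log t$ the density is $t^2E''(t)$, which is \cref{density}. Also $\mu(a>\log t)=E(t)-tE'(t)=\Tr[\rho\,\Pi(t)]$, which is \cref{tail}.

By Weyl's inequality, the ordered eigenvalues of $H(t)$ decrease at a rate of at least $g$, the least eigenvalue of $\gamma$. So $\Pi$ drops by $P_k$ at $t_k$, and $E'$ jumps by $\Tr[\gamma P_k]$. The corresponding atom of $\mu$ has weight $t_k\Tr[\gamma P_k]=\Tr[\rho P_k]$. This proves \cref{law}.

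The same rate shows that, for $t_k<t<t_{k+1}$ and $h_i>0>h_j$, we have $h_i\geq g(t_{k+1}-t)$ and $-h_j\geq g(t-t_k)$. The denominators in \cref{E2} are thus at least $g(t_{k+1}-t_k)$. So $m$ is bounded, continuous away from the $s_k$, and zero outside $[s_-,s_+]$.

If $[\rho,\gamma]=0$, then $m=0$ by \cref{E2}. Conversely, let $m=0$ almost everywhere. Then $[\gamma,\Pi(t)]=0$ and $\Pi'(t)=0$ away from the $t_k$. The continuous function $H(t)_+=H(t)\Pi(t)$ then has derivative $-\gamma\Pi(t)$. It equals $\rho$ at $t=0$ and vanishes for large $t$. Hence $\rho=\int_0^\infty\gamma\,\Pi(t)\,dt$, which commutes with $\gamma$.

\section{Existence and continuity of the forward statistics}
\label{app:exist}

We use two results from probability theory. For integrable real random variables, $X\leq_{\rm cx}Y$ means that $\avg X=\avg Y$ and $\avg{(z-X)_+}\leq\avg{(z-Y)_+}$ for all real $z$. This is the convex order.

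\begin{lemma}[Ref.~\cite{Strassen}]\label{strassen}
If $X\leq_{\rm cx}Y$, there is a joint distribution with the same marginals such that $\avg{Y|X}=X$.
\end{lemma}

\begin{lemma}[Ref.~\cite{JP}, Theorem 2.1]\label{jp}
Let the distributions of $(X_n,U_n)\in\mathbb R^2$ and of $Y_n\in\mathbb R$ converge in 1-Wasserstein distance to those of $(X,U)$ and $Y$, and let $X_n\leq_{\rm cx}Y_n$. Then every coupling of $(X,U)$ and $Y$ with $\avg{Y|X,U}=X$ is the weak limit of couplings of $(X_n,U_n)$ and $Y_n$ with $\avg{Y_n|X_n,U_n}=X_n$.
\end{lemma}

\textit{Existence.} For Hermitian $H$ we have $\mE(H)\leq\mE(H_+)$, and so $\Tr\mE(H)_+\leq\Tr H_+$. By \cref{hockey},
\begin{align}
 \avg{(1-te^{-b})_+}=\Tr(\rho'-t\gamma')_+\leq\Tr(\rho-t\gamma)_+=\avg{(1-te^{-a})_+}\qquad(t>0)\,.
\end{align}
Both $e^{-a}$ and $e^{-b}$ are positive with mean one, so $e^{-b}\leq_{\rm cx}e^{-a}$. \Cref{strassen} gives a kernel $k(da|b)$ that maps $\mu_{\rho',\gamma'}$ to $\mu_{\rho,\gamma}$ and satisfies $\int e^{-a}k(da|b)=e^{-b}$. For any coupling $\kappa$ of $\mu_{\rho',\gamma'}$ and $\mu_{\rho',\tau}$, the distribution $k(da|b)\,\kappa(db,dc)$ is then admissible.

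\textit{Selection.} All the distributions involved live on a compact set. \Cref{mart} is equivalent to $\avg{(e^{-a}-e^{-b})f(b,c)}=0$ for all continuous $f$. In each of the two minimizations, the feasible set is therefore non-empty, convex and weakly compact.

Let $S[P](u,v,w)=P(a>u,\,b>v,\,c>w)$ be the tail function, and similarly in two variables. The map $S$ into the weighted $L^2$ space is affine. It is injective, because tail functions are right-continuous. It is also continuous, because weak convergence implies almost-everywhere convergence of the tail functions, which are bounded. The image of the feasible set is thus a compact convex subset of a Hilbert space, and it has a unique point nearest to $G_0$ or $G$.

\textit{Continuity.} Let $(\rho_n,\gamma_n,\tau_n,\mE_n)\to(\rho,\gamma,\tau,\mE)$, with $\rho$, $\gamma$, $\tau$ and $\mE(\gamma)$ of full rank. The matrices $K_\lambda$ converge uniformly in $\lambda$. So the three marginals converge weakly, inside a common compact set. The projectors $\Pi_u$, $\Pi'_v$ and $\Pi''_w$ converge for all but finitely many values of their arguments. So $G_{0,n}\to G_0$ and $G_n\to G$ in $L^2$.

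In both minimizations, weak limits of feasible points are feasible. Conversely, every feasible point of the limiting problem is a limit of feasible points. For the first minimization, write the coupling as the image of a pair of uniform variables under the two quantile functions, and replace these by the quantile functions of the $n$-th marginals. For the second, once $\kappa_n\to\kappa$ is known, apply \cref{jp} with $X=e^{-b}$, $U=c$ and $Y=e^{-a}$.

Now let the minimizers $P_n$ converge to $P_*$ along a subsequence. Let $P$ be feasible for the limiting problem, and take feasible $P'_n\to P$. Passing to the limit in $\|S[P_n]-G_n\|\leq\|S[P'_n]-G_n\|$ shows that $P_*$ is a minimizer. By uniqueness and compactness, the whole sequence converges to it. We apply this argument first to $\kappa$ and then to $P_F$.

\section{Proof of \cref{unique}}
\label{app:unique}

Consider a local assignment. For $T=\one/2$ we have $s=a$, so (iii) gives $\avg{e^{-a}}=1$. In particular, $\avg a$ is well defined in $(-\infty,\infty]$. Put $\tilde E(t)=\avg{(1-te^{-a})_+}$.

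Let $T$ satisfy $p_+\neq g_+$. Let $\chi_j$ be the indicator of the outcome $j$, and put $n_j=\avg{e^{-a}\chi_j}$. Conditions (i) and (iii) give
\begin{align}
 n_++n_-=1\,,\qquad \frac{p_+}{g_+}\,n_++\frac{p_-}{g_-}\,n_-=1\,.
\end{align}
This linear system is non-singular, since $p_+/g_+\neq p_-/g_-$. It is solved by $n_j=g_j$. Hence
\begin{align}\label{prior}
 \avg{e^{-a}\chi_+}=\Tr[\gamma T]\,.
\end{align}
Together with (ii), this gives
\begin{align}
 \Tr[T(\rho-t\gamma)]=\avg{(1-te^{-a})\chi_+}\leq\tilde E(t)\,.
\end{align}
If $\rho\neq\gamma$, such $T$ are dense in $\{0\leq T\leq\one\}$. Taking the supremum over them yields
\begin{align}\label{dominate}
 \tilde E(t)\geq E(t)\qquad(t>0)\,.
\end{align}
If $\rho=\gamma$, then $E(t)=(1-t)_+$ and \cref{dominate} follows from Jensen's inequality.

For every real $a$, direct integration gives
\begin{align}
 a-1+e^{-a}=\int_0^1(te^{-a}-1)_+\frac{dt}t+\int_1^\infty(1-te^{-a})_+\frac{dt}t\,.
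\end{align}
Averaging, with Tonelli's theorem and $\avg{e^{-a}}=1$, we get $\avg a=\int_0^\infty[\tilde E(t)-(1-t)_+]\,dt/t$. By \cref{avgK,hockey}, the same formula applied to $\mu$ gives $D(\rho\|\gamma)$ in terms of $E$. Subtracting,
\begin{align}\label{excess}
 \Delta=\int_0^\infty\big[\tilde E(t)-E(t)\big]\frac{dt}t\,.
\end{align}
The integrand is continuous and non-negative. So $\Delta\geq0$, with equality if and only if $\tilde E=E$. Taking second derivatives, this is equivalent to $\tilde\mu=\mu$.

Conversely, every $\tilde\mu$ that satisfies $\avg{e^{-a}}=1$ and \cref{dominate} belongs to some local assignment. If $p_+\neq g_+$, the value $b=\log(p_j/g_j)$ determines $j$, and the existence argument of \cref{app:exist} applies with $\tilde\mu$ in place of $\mu$. If $p_+=g_+$, take $j$ independent of $a$.

\section{Proof of \cref{finite}}
\label{app:finite}

By \cref{app:unique}, we must minimize \cref{excess} over distributions with at most $N$ atoms that satisfy $\avg{e^{-a}}=1$ and \cref{dominate}. This is a problem of dual quantization \cite{PW}, and the splitting below is the standard tool for it. We give the full argument because $\mu$ has atoms and the cost is not a power.

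\textit{Reduction to partitions.} Let $\mathcal P$ be a partition of $[s_-,s_+]$ whose nodes include the endpoints. Define $\mu_{\mathcal P}$ by splitting each value of $a$ between the two ends of its cell, with weights that preserve the mean of $e^{-a}$. Let $E_{\mathcal P}$ be the corresponding function $\tilde E$.

If $\log t$ is a node or lies outside $[s_-,s_+]$, then $(1-te^{-a})_+$ is affine in $e^{-a}$ on every cell, and so $E_{\mathcal P}(t)=E(t)$. Between nodes, $E_{\mathcal P}$ is affine in $t$. It is therefore the chord interpolation of the convex function $E$. In particular $E_{\mathcal P}\geq E$, and the cost $C(\mathcal P)=\int(E_{\mathcal P}-E)\,dt/t$ does not increase under refinement.

Now let $\tilde\mu$ be feasible, with at most $N$ atoms. At the largest atom $\tilde E$ vanishes, so $E$ does too, and this atom is at least $s_+$. At the smallest atom $\tilde E(t)=1-t$, which forces $\rho\geq t\gamma$, so this atom is at most $s_-$. The atoms inside $(s_-,s_+)$, together with the endpoints, thus form a partition $\mathcal P$ with at most $N$ nodes. On each cell $\tilde E$ is affine in $t$ and lies above $E$, so $\tilde E\geq E_{\mathcal P}$.

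Hence $\Delta_N=\min C(\mathcal P)$ over partitions with at most $N$ nodes. The minimum is attained, because $C$ is continuous in the nodes, which we allow to coincide. It is positive by \cref{unique}, since $\mu$ has a continuous part and $\mu_{\mathcal P}$ does not.

\textit{Cost of one cell.} On a cell $[\alpha,\beta]$ of length $\ell$, splitting raises the mean of $a$ by
\begin{align}
 \psi(a)=\frac{\alpha(e^{-a}-e^{-\beta})+\beta(e^{-\alpha}-e^{-a})}{e^{-\alpha}-e^{-\beta}}-a\,.
\end{align}
This function vanishes at both ends. By the mean value theorem, $\psi''(a)=-e^{\zeta-a}$ for some fixed $\zeta\in(\alpha,\beta)$. So $\psi(a)$ lies between $e^{-\ell}$ and $e^{\ell}$ times $(a-\alpha)(\beta-a)/2$. If the interior of the cell contains no atom of $\mu$, its contribution to $C$ lies between
\begin{align}\label{cell}
 e^{-\ell}\,\frac{\ell^3}{12}\inf m\qquad\text{and}\qquad e^{\ell}\,\frac{\ell^3}{12}\sup m\,.
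\end{align}

\textit{Asymptotics.} Fix a partition $\mathcal J$ with $M$ nodes, among them all the $s_k$, and with cells $J$ of length at most $\delta$. Let $\underline m_J$ and $\overline m_J$ be the infimum and supremum of $m$ on the interior of $J$. Put $\underline S=\sum_J\underline m_J^{1/3}|J|$ and $\overline S=\sum_J\overline m_J^{1/3}|J|$.

If $\mathcal P$ has at most $N$ nodes, its common refinement with $\mathcal J$ has at most $N+M$ cells. \Cref{cell} and the inequality $\sum_{k=1}^nx_k^3\geq(\sum_kx_k)^3/n^2$ for $x_k\geq0$ then give
\begin{align}
 \Delta_N\geq\frac{e^{-\delta}\,\underline S^{\,3}}{12(N+M)^2}\,.
\end{align}
For the upper bound, let $N>M$ and cut each $J$ into $n_J=1+\lfloor(N-M)\,\overline m_J^{1/3}|J|/\overline S\rfloor$ equal parts. This uses at most $N$ nodes, and \cref{cell} gives
\begin{align}
 \Delta_N\leq\frac{e^\delta}{12}\sum_J\frac{\overline m_J|J|^3}{n_J^2}\leq\frac{e^{\delta}\,\overline S^{\,3}}{12(N-M)^2}\,.
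\end{align}
By \cref{app:law}, $m^{1/3}$ is Riemann integrable, so $\underline S$ and $\overline S$ tend to $\int m^{1/3}$ as $\delta\to0$. Letting first $N\to\infty$ and then $\delta\to0$ proves \cref{finite}.

\section{Proof of \cref{linear}}
\label{app:linear}

For $\rho=\gamma$ the claim is \cref{unique}, so let $\rho\neq\gamma$. Fix a Borel set $B\subset\mathbb R$. The probability that $a\in B$ and $j=+$ is affine in $T$, and it lies between $0$ and $\Tr[\rho T]$. It therefore equals $\Tr[T\,R(B)]$ for some operator $R(B)\geq0$. The allowed $T$ span the Hermitian operators, so $R$ is an operator-valued measure with $R(\mathbb R)=\rho$.

Letting $T\to\one$ gives $\Tr R(B)\leq\tilde\mu(B)$. Both measures have mass one, so $\Tr R=\tilde\mu$. \Cref{prior} holds for a dense set of $T$, so $\int e^{-a}R(da)=\gamma$. Thus $R$ is a reverse test in the sense of Ref.~\cite{Matsumoto}. We include the bound for general alphabets, with its equality case.

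Write $\sigma=\sigma[\rho,\gamma]$ and $y=e^{-a}$. The measure $F=\rho^{-1/2}R\,\rho^{-1/2}$ is a POVM, with $\Tr[\rho F]=\tilde\mu$ and $\int y\,F(da)=\rho^{-1/2}\gamma\rho^{-1/2}=e^{-\sigma}$. For $r>0$,
\begin{align}
 \int\begin{pmatrix}y+r&1\\1&(y+r)^{-1}\end{pmatrix}\otimes F(da)\geq0\,.
\end{align}
Taking the Schur complement gives $\int(y+r)^{-1}F(da)\geq(e^{-\sigma}+r)^{-1}$. Next we use
\begin{align}
 y-1-\log y=\int_0^\infty\left[\frac1{y+r}-\frac1{1+r}+\frac{y-1}{(1+r)^2}\right]dr\,,
\end{align}
whose integrand is non-negative. We average it over $\tilde\mu$ and over the distribution of $\sigma$ in $\rho$. In both cases $y$ has mean one. Subtracting,
\begin{align}
 \avg a-\DBS(\rho\|\gamma)=\int_0^\infty\left\{\avg{(y+r)^{-1}}-\Tr\big[\rho\,(e^{-\sigma}+r)^{-1}\big]\right\}dr\geq0\,.
\end{align}
This is \cref{linear}. Equality holds if and only if the two Stieltjes transforms agree for all $r>0$, that is, if and only if the two distributions coincide.

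\end{document}
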